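\documentclass{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)},noitemsep,topsep=2pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}

\title{Gaps between consecutive diagonal Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked how large the gaps between consecutive diagonal Ramsey numbers must be. We prove that $R(s+1,t+1)\ge R(s,t)+3s+3t-16$ for all $s,t\ge3$. Hence $R(k+1,k+1)-R(k,k)\ge 6k-16$, whereas the best published bounds have been of the form $4k+O(1)$ since 1989. We also show that $6$ is the best constant that can be obtained by cloning vertices of an arbitrary colouring. Whether the gaps are always at least quadratic, as Erd\H{o}s suggested, remains open.
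\end{abstract}

\section{Introduction}

The Ramsey number $R(s,t)$ is the least $n$ for which no red/blue colouring of the edges of $K_n$ avoids both a red $K_s$ and a blue $K_t$. Its existence is due to Ramsey~\cite{Ramsey}. Erd\H{o}s and Szekeres~\cite{ES} and Erd\H{o}s~\cite{Erdos47} showed that $R(k,k)$ lies between $2^{k/2}$ and $4^k$, and Campos, Griffiths, Morris, and Sahasrabudhe~\cite{CGMS} lowered the base of the upper bound.

These estimates are too far apart to say anything about an individual gap $R(k+1,k+1)-R(k,k)$. One expects every gap to be exponentially large, but even the following is open.

\begin{problem}[Erd\H{o}s, see {\cite[Problem 812]{Bloom}}]\label{prob:Erdos}
Is it true that $R(k+1,k+1)-R(k,k)=\Omega(k^2)$?
\end{problem}

Burr, Erd\H{o}s, Faudree, and Schelp~\cite{BEFS} showed that $R(s,t+2)\ge R(s,t)+R(s,3)-1$. By Kim's bound on $R(s,3)$~\cite{Kim}, at least one of any two successive gaps is therefore $\Omega(k^2/\log k)$. The difficulty is to obtain a bound for \emph{every} gap. The known approach is to enlarge an extremal colouring, about which almost nothing is known, while increasing each of its two clique numbers by at most one.

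In this direction, Burr, Erd\H{o}s, Faudree, and Schelp~\cite{BEFS} proved in 1989 that
\begin{equation}\label{eq:BEFS}
R(s,t+1)\ge R(s,t)+2s-3.
\end{equation}
One application in each colour gives $R(k+1,k+1)-R(k,k)\ge 4k-4$. Xu, Shao, and Radziszowski~\cite{XSR} replaced $2s-3$ by $2s-2$ for $s\ge5$, which gives $4k-2$. Very recently, Tatarevic~\cite{Tatarevic} gained two more vertices by linking the two applications, and proved that
\begin{equation}\label{eq:Tatarevic}
R(s+1,t+1)\ge R(s,t)+2s+2t\qquad\text{for all }s,t\ge5.
\end{equation}
We should mention that Erd\H{o}s~\cite{Erdos81} reported in 1981 that he, Faudree, Rousseau, and Schelp could show that $R(k+1,k)-R(k,k)$ is superlinear in $k$. We know of no published proof of this statement, and the later paper~\cite{BEFS} gives only~\eqref{eq:BEFS} for this difference. To the best of our knowledge, \eqref{eq:Tatarevic} is the strongest bound in the literature that applies to every diagonal gap.

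We do not resolve Problem~\ref{prob:Erdos}. Our main result improves the leading term of~\eqref{eq:Tatarevic}.

\begin{theorem}\label{thm:main}
For all integers $s,t\ge3$, we have
\[R(s+1,t+1)\ge R(s,t)+3s+3t-16.\]
In particular, $R(k+1,k+1)-R(k,k)\ge 6k-16$ for every $k\ge3$.
\end{theorem}

This is stronger than~\eqref{eq:Tatarevic} whenever $s+t\ge17$. For example, the known bound $R(11,11)\ge1597$, see~\cite{Survey}, now gives
\[R(12,12)\ge1647,\]
which improves on the bound $1641$ from~\cite{Tatarevic}.

We keep two ingredients of the earlier constructions~\cite{XSR,Tatarevic}. The vertices of a monochromatic clique are cloned, and a further clique is added that is joined to almost all old vertices in the opposite colour. In those constructions, the changes around a red clique raise only the blue clique number, and the changes around a blue clique raise only the red one. We clone every vertex of the two cliques twice, so that each of the two changes may raise \emph{both} clique numbers. We then recolour the edges between the two groups of clones so that no monochromatic clique profits from both changes.

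It is natural to ask whether more clones, or more cliques, give a larger constant. To make this precise, we isolate the property on which such constructions rely.

\begin{definition}[Cloning]\label{def:cloning}
Let $\chi$ be a red/blue colouring of the complete graph on $V$. A \emph{cloning} of $\chi$ is a red/blue colouring $\chi^*$ of the complete graph on a disjoint union $U\cup P\cup P'$, together with a map $\pi\colon U\to V$, with the following property. If $K$ is a red clique of $\chi^*$ disjoint from $P$, or a blue clique of $\chi^*$ disjoint from $P'$, then there is a set $K_0\subseteq K\cap U$ with $|K_0|\ge|K|-1$ that $\pi$ maps injectively onto a clique of $\chi$ of the same colour as $K$.
\end{definition}

The definition allows any number of clones of any vertices, and it allows old edges to be recoloured. The colouring that proves Theorem~\ref{thm:main} is a cloning. So is, up to a single vertex, the colouring obtained by applying the construction of~\cite{XSR} once in each colour. Our second theorem shows that no cloning procedure that works for all colourings can improve on the constant $6$. We write $\omega(\chi)$ for the order of a largest monochromatic clique of $\chi$.

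\begin{theorem}\label{thm:sharp}
Let $\chi$ be a uniformly random red/blue colouring of $K_n$. With high probability, the largest number of vertices in a cloning $\chi^*$ of $\chi$ with $\omega(\chi^*)\le\omega(\chi)+1$ is
\[n+(6+o(1))\,\omega(\chi).\]
\end{theorem}

{\bf Organisation.}
Section~\ref{sec:prelim} fixes notation and describes the triangle-free graph from which our colouring is built. We prove Theorem~\ref{thm:main} in Section~\ref{sec:lower} and Theorem~\ref{thm:sharp} in Section~\ref{sec:upper}. Section~\ref{sec:conclusion} contains two open questions.

\section{Preliminaries}\label{sec:prelim}

{\bf Notation.}
A \emph{colouring} is always a red/blue colouring of the edges of a complete graph. Its \emph{red clique number} is the order of a largest red clique, and likewise for blue. A single vertex is a clique of both colours. We write $[a]=\{1,\dots,a\}$, and $\alpha(H)$ for the independence number of a graph $H$. Logarithms are binary, and ``with high probability'' means with probability tending to $1$ as $n\to\infty$.

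\subsection{A triangle-free graph}

The following graph will give the blue edges among a red clique $X$, its two sets of clones $Y$ and $Z$, and an additional red clique $P$.

\begin{definition}\label{def:H}
For an integer $a\ge0$, let $H_a$ be the graph whose vertex set is the disjoint union of
\[X=\{x_1,\dots,x_a\},\quad Y=\{y_1,\dots,y_a\},\quad Z=\{z_1,\dots,z_a\},\quad P=\{p_0,p_1,\dots,p_a\},\]
and whose edges are
\begin{enumerate}
\item $y_ix_i$, $y_iz_i$ and $y_ip_i$ for all $i\in[a]$,
\item $x_iz_j$, $z_ip_j$ and $p_ix_j$ for all $1\le i<j\le a$, and
\item $p_0x_j$ for all $j\in[a]$.
\end{enumerate}
\end{definition}

The edges on $X\cup Z\cup P$ are those obtained by placing these sets in order on three short, equally spaced arcs of a circle and joining points that are more than a third of the circle apart. This is the rule that defines the Andr\'asfai graphs~\cite{Andrasfai}.

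\begin{proposition}\label{prop:H}
The sets $X$, $Y$, $Z$ and $P$ are independent in $H_a$. Moreover,
\begin{enumerate}
\item $H_a$ is triangle-free,\label{item:tri}
\item $\alpha(H_a)\le a+2$, and\label{item:alpha}
\item $\alpha(H_a-Z)\le a+1$.\label{item:alphaZ}
\end{enumerate}
\end{proposition}

\begin{proof}
The first statement is immediate. The neighbourhood $\{x_i,z_i,p_i\}$ of $y_i$ is independent, so any triangle has the form $x_iz_jp_\ell$. This requires $i<j<\ell<i$, which proves~\ref{item:tri}.

Let $I$ be an independent set. Call $i\in[a]$ \emph{heavy} if $I$ contains at least two of $x_i,y_i,z_i,p_i$, and note that then $y_i\notin I$. Suppose that two indices $i<j$ are heavy. The edges $x_iz_j$, $z_ip_j$ and $p_ix_j$ form a perfect matching between $\{x_i,z_i,p_i\}$ and $\{x_j,z_j,p_j\}$, and $I$ contains at least four of these six vertices. This is impossible, so at most one index is heavy.

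Suppose first that $p_0\notin I$. A heavy index contributes at most three vertices to $I$, and at most two if $I\cap Z=\emptyset$. Hence $|I|\le a+2$, and $|I|\le a+1$ if $I\cap Z=\emptyset$. Suppose now that $p_0\in I$, so that $I\cap X=\emptyset$. Then a heavy index contributes two vertices, and there is no heavy index if $I\cap Z=\emptyset$. Counting $p_0$, we obtain the same two bounds. This proves~\ref{item:alpha} and~\ref{item:alphaZ}.
\end{proof}

\subsection{Classical results}

The remaining tools are needed only in Section~\ref{sec:upper}. Besides Ramsey's theorem for any finite number of colours, and the value $R(3,3)=6$, we use the following two results.

\begin{theorem}[K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST}]\label{thm:KST}
For every integer $\ell$ and every $\eps>0$, if $T$ is large enough then every bipartite graph with $T$ vertices in each part and at least $\eps T^2$ edges contains $K_{\ell,\ell}$.
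\end{theorem}

\begin{theorem}[see Bollob\'as and Erd\H{o}s~\cite{BE}]\label{thm:random}
With high probability, the red and blue clique numbers of a uniformly random colouring of $K_n$ are both $(2+o(1))\log n$.
\end{theorem}

\section{The lower bound on the gaps}\label{sec:lower}

We prove the following statement about arbitrary colourings, and deduce Theorem~\ref{thm:main} at the end of the section.

\begin{theorem}\label{thm:extension}
Let $s,t\ge3$, and let $\chi$ be a colouring of $K_n$ with red clique number $s-1$ and blue clique number $t-1$. Then $\chi$ has a cloning on $n+3s+3t-16$ vertices with no red $K_{s+1}$ and no blue $K_{t+1}$.
\end{theorem}

\begin{proof}
Let $V$ be the vertex set of $\chi$, and set $a=s-3$ and $b=t-3$. A red clique and a blue clique share at most one vertex, so we may choose a red clique $X=\{x_1,\dots,x_a\}$ and a blue clique $X'=\{x'_1,\dots,x'_b\}$ that are disjoint. Let $W=V\setminus(X\cup X')$. Using new vertices, extend $X$ to the vertex set
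\[L=X\cup Y\cup Z\cup P\]
of a copy of $H_a$, and extend $X'$ to the vertex set
\[L'=X'\cup Y'\cup Z'\cup P'\]
of a copy of $H_b$. We name the vertices as in Definition~\ref{def:H}, with primes in $L'$. The number of new vertices is $(3a+1)+(3b+1)=3s+3t-16$.

Let $U=V\cup Y\cup Z\cup Y'\cup Z'$. Define $\pi\colon U\to V$ to be the identity on $V$, and set $\pi(y_i)=\pi(z_i)=x_i$ and $\pi(y'_j)=\pi(z'_j)=x'_j$. For $u,v\in U$ with $\pi(u)\ne\pi(v)$, the \emph{inherited} colour of $uv$ is the colour of $\pi(u)\pi(v)$ in $\chi$, and the \emph{reversed} colour is the other one. We define $\chi^*$ on $W\cup L\cup L'$ as follows.
\begin{itemize}[noitemsep,topsep=2pt]
\item Inside $L$, the edges of $H_a$ are blue and all other edges are red.
\item Inside $L'$, the edges of $H_b$ are red and all other edges are blue.
\item Edges inside $U$ with at least one end in $W$ have the inherited colour.
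\item Edges between $W$ and $P$ are blue, and edges between $W$ and $P'$ are red.
\item Edges between $L$ and $L'$ are coloured as in Table~\ref{table:cross}.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
 & $X'$ & $Y'$ & $Z'$ & $P'$\\ \hline
$X$ & inherited & inherited & inherited & red\\
$Y$ & inherited & inherited & red & blue\\
$Z$ & inherited & blue & reversed & blue\\
$P$ & blue & red & red & arbitrary
\end{tabular}
\caption{The colours of the edges between $L$ and $L'$.}
\label{table:cross}
\end{table}

These rules are unchanged if we simultaneously exchange red with blue, $s$ with $t$, and primed with unprimed sets. It is therefore enough to consider red cliques. Let $K$ be a red clique of $\chi^*$. Then $K\cap L$ is an independent set of $H_a$, and $K\cap L'$ is a clique of $H_b$. By Proposition~\ref{prop:H},
\begin{equation}\label{eq:two}
|K\cap L'|\le2,\text{ and $K$ has at most one vertex in each of $X'$, $Y'$, $Z'$ and $P'$.}
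\end{equation}

\begin{claim}\label{clm:meetsP}
If $K\cap P\ne\emptyset$, then $|K|\le s$.
\end{claim}

\begin{proof}
All edges from $P$ to $W\cup X'$ are blue, so $K\subseteq L\cup Y'\cup Z'\cup P'$. If $K\cap Z=\emptyset$, then Proposition~\ref{prop:H}\ref{item:alphaZ} and~\eqref{eq:two} give $|K|\le(a+1)+2=s$. Otherwise $K\cap L'\subseteq Z'$, since all edges from $Z$ to $Y'\cup P'$ are blue. In this case Proposition~\ref{prop:H}\ref{item:alpha} and~\eqref{eq:two} give $|K|\le(a+2)+1=s$.
\end{proof}

\begin{claim}\label{clm:avoidsP}
If $K\cap P=\emptyset$, then there is a set $K_0\subseteq K\cap U$ with $|K_0|\ge|K|-1$ that $\pi$ maps injectively onto a red clique of $\chi$.
\end{claim}

\begin{proof}
Call a red edge $uv$ of $\chi^*$ with $u,v\in U$ \emph{bad} if $\pi(u)=\pi(v)$, or if $\pi(u)\pi(v)$ is blue in $\chi$. We must delete at most one vertex from $K$ so that what remains avoids $P'$ and spans no bad edge.

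An edge with the inherited colour is not bad. Moreover, $X$ is a red clique of $\chi$, and the edges $x_iy_i$ and $y_iz_i$ are blue. So every bad edge is of one of three types:
\begin{enumerate}[label=(B\arabic*)]
\item an edge $x_iz_i$ with $i\in[a]$,\label{B1}
\item an edge inside $L'$, or\label{B2}
\item an edge between $Y\cup Z$ and $Z'$.\label{B3}
\end{enumerate}

Suppose first that $K$ contains a vertex $p'\in P'$. All edges from $p'$ to $Y\cup Z$ are blue, so $K$ spans no edge of type~\ref{B1} or~\ref{B3}. By~\eqref{eq:two}, the set $K\setminus\{p'\}$ avoids $P'$ and spans no edge of type~\ref{B2}, as required. From now on we assume that $K\subseteq U$.

Suppose next that $x_i,z_i\in K$ for some $i$. There is only one such index, since $x_iz_j$ is blue whenever $i<j$. All edges from $z_i$ to $Y'$ are blue. Every vertex of $Z'$ is joined to $x_i$ in the inherited colour and to $z_i$ in the reversed colour, so one of these two edges is blue. Hence $K\cap L'\subseteq X'$, and $|K\cap L'|\le1$ by~\eqref{eq:two}. Thus $x_iz_i$ is the only bad edge in $K$, and we delete $z_i$.

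Finally, suppose that $K$ spans no edge of type~\ref{B1}. If $K$ contains a vertex of $Z'$, then by~\eqref{eq:two} this vertex lies in every edge of $K$ of type~\ref{B2} or~\ref{B3}, and we delete it. If not, then $K$ spans at most one bad edge, again by~\eqref{eq:two}, and we delete one end of that edge if it exists.
\end{proof}

Claim~\ref{clm:avoidsP} and its blue counterpart say that $\chi^*$ is a cloning of $\chi$. Claim~\ref{clm:avoidsP} also gives $|K|\le(s-1)+1=s$ when $K\cap P=\emptyset$. Together with Claim~\ref{clm:meetsP}, this shows that $\chi^*$ has no red $K_{s+1}$. By symmetry, it has no blue $K_{t+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\chi$ be a colouring on $R(s,t)-1$ vertices with no red $K_s$ and no blue $K_t$. It contains a red $K_{s-1}$, as otherwise we could add a vertex incident only to red edges without creating a red $K_s$ or a blue $K_t$. Similarly, it contains a blue $K_{t-1}$. Theorem~\ref{thm:extension} now gives $R(s+1,t+1)>R(s,t)-1+3s+3t-16$.
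\end{proof}

\section{The upper bound for clonings}\label{sec:upper}

We now prove Theorem~\ref{thm:sharp}. Given a cloning $\chi^*$ of $\chi$, we call $\pi^{-1}(v)$ the \emph{fibre} over $v\in V$, and we call its size the \emph{multiplicity} of $v$. Inside $U$, we use only the following consequence of Definition~\ref{def:cloning}.
\begin{equation}\label{eq:loss}
\parbox{0.85\textwidth}{If $K\subseteq U$ is a monochromatic clique of $\chi^*$, then $\pi(K)$ contains a clique of $\chi$ of the same colour on $|K|-1$ vertices.}
\end{equation}
In particular, no fibre contains a monochromatic triangle, so all multiplicities are at most $5$. We first exclude three configurations of bounded size.

\begin{proposition}\label{prop:forbidden}
There is an integer $\ell$ such that, for every cloning of every colouring $\chi$, none of the following occurs in $\chi$:
\begin{enumerate}
\item two disjoint red copies of $K_\ell$, joined only by blue edges, whose vertices all have multiplicity at least $2$;\label{item:F1}
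\item a red $K_\ell$ whose vertices have multiplicity at least $4$, joined only by red edges to a disjoint blue $K_\ell$ whose vertices have multiplicity at least $3$;\label{item:F2}
\item a red $K_\ell$ whose vertices have multiplicity $5$.\label{item:F3}
\end{enumerate}
The same holds with the colours exchanged.
\end{proposition}

\begin{proof}
Suppose that one of the configurations occurs. Call the first clique $A$ and the second, if there is one, $B$. Discard vertices from the fibres so that their sizes equal the stated lower bounds, which does not affect~\eqref{eq:loss}. Number the vertices of each fibre, and order $A$ and $B$. For large $\ell$, Theorem~\ref{thm:KST} and Ramsey's theorem allow us to shrink $A$ and $B$ to three vertices each so that the following holds. The colour of the edge between the $i$th vertex over $u$ and the $j$th vertex over $v$ depends only on $i$ and $j$, on the cliques containing $u$ and $v$, and, if these cliques coincide, on whether $u<v$, $u=v$ or $u>v$.

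A \emph{class} over $A$ is the set of three vertices over $A$ that carry a given number, and similarly for $B$. Every class is a monochromatic triangle, and a class over $A$ is joined to a class over $B$ in a single colour. Since $A$ is a red clique, we obtain the following from~\eqref{eq:loss}.
\begin{enumerate}[label=(P\arabic*)]
\item There is no blue triangle over $A$. In particular, every class over $A$ is red.\label{P1}
\item Any two red edges that lie in two distinct fibres over $A$ are joined by a blue edge, since otherwise they would span a red $K_4$ whose image has two vertices.\label{P2}
\item Any two classes over $A$ are joined by a blue edge. Indeed, if the edges between them inside the fibres are red, then~\ref{P2} applies.\label{P3}
\end{enumerate}
The same statements hold over $B$, with the colours exchanged if $B$ is blue.

In case~\ref{item:F1}, use~\ref{P3} to choose a blue edge over $A$ and a blue edge over $B$. They do not span a blue $K_4$, because $A\cup B$ contains no blue triangle. So some class over $A$ is joined in red to some class over $B$. By~\ref{P1}, two vertices from each of these classes form a red $K_4$. Its image contains no red triangle, contradicting~\eqref{eq:loss}.

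In case~\ref{item:F2}, each class over $B$ is joined in blue to at most one class over $A$. Otherwise~\ref{P3} would give a blue triangle whose image spans no blue edge. A fibre over $A$ has four vertices and no monochromatic triangle, so it contains two disjoint red edges $e$ and $f$. Each of the three classes over $B$ is joined entirely in red to $e$ or to $f$, so we may assume that two of them are joined entirely in red to $e$. By~\ref{P3} with the colours exchanged, there is a red edge between these two classes. Together with $e$ it spans a red $K_4$. The image of this $K_4$ has one vertex in $A$ and the others in the blue clique $B$, so it contains no red triangle. This contradicts~\eqref{eq:loss}.

In case~\ref{item:F3}, each fibre consists of a blue and a red $5$-cycle. Label the classes by $\mathbb{Z}_5$ so that the blue edges in a fibre are $\{i,i+1\}$ and the red edges are $\{i,i+2\}$. Let $N_i\subseteq\mathbb{Z}_5$ be the set of blue neighbours, in the second fibre, of vertex $i$ of the first fibre. By~\ref{P1}, we have $i\notin N_i$, the set $N_i$ contains no two consecutive elements, and $N_i\cap N_{i+1}=\emptyset$. By~\ref{P2}, the set $N_i\cup N_{i+2}$ meets $\{j,j+2\}$ for all $i$ and $j$.

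As $N_0\cup N_2$ meets $\{0,2\}$, we may assume that $2\in N_0$, after relabelling by $i\mapsto2-i$ if necessary. Then $2\notin N_4\cup N_1$. This union meets $\{2,4\}$ and $4\notin N_4$, so $4\in N_1$. It follows that $N_0=\{2\}$ and $4\notin N_2$. As $N_0\cup N_2$ meets $\{4,1\}$, we get $1\in N_2$, and hence $1\notin N_3$. But now $N_3\cup N_0$ misses $\{1,3\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The lower bound follows from Theorems~\ref{thm:random} and~\ref{thm:extension}. For the upper bound, fix $0<\eps<1/2$, let $h$ denote the binary entropy function, and set
\[m_0=1+\frac{2(\log n+2)}{1-h(\eps)}.\]
Call a set $S\subseteq V$ \emph{simple} if there is $S_0\subseteq S$ such that, with at most $\eps\binom{|S|}{2}$ exceptions, the edges inside $S_0$ have one colour and the other edges inside $S$ have the other colour. For $m\ge m_0$, the expected number of simple sets of size $m$ is at most
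\[2\cdot n^m\cdot2^m\cdot2^{-(1-h(\eps))\binom m2}\le2^{1-m}.\]
Summing over $m$, we see that with high probability every simple set has fewer than $m_0$ vertices. Fix a colouring $\chi$ with this property and with $\omega(\chi)=(2+o(1))\log n$. Let $\chi^*$ be a cloning of $\chi$ with $\omega(\chi^*)\le\omega(\chi)+1$.

A blue edge inside $P$ would violate Definition~\ref{def:cloning}, so $P$ is a red clique. Similarly, $P'$ is a blue clique. Hence
\begin{equation}\label{eq:P}
|P|+|P'|\le2\omega(\chi)+2.
\end{equation}

It remains to bound $|U|$. Take $\ell$ from Proposition~\ref{prop:forbidden}, and $T=T(\ell,\eps)\ge\ell$ from Theorem~\ref{thm:KST}. For each $j\in\{2,3,4,5\}$, greedily choose disjoint monochromatic copies of $K_T$ among the vertices of multiplicity $j$, until fewer than $R(T,T)$ of these vertices remain. Let $C_j$ and $D_j$ be the unions of the red and of the blue copies chosen for $j$. By Proposition~\ref{prop:forbidden}\ref{item:F3}, we have $C_5=D_5=\emptyset$. Let $C=C_2\cup C_3\cup C_4$ and $D=D_2\cup D_3\cup D_4$.

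By Proposition~\ref{prop:forbidden}\ref{item:F1} and the choice of $T$, there are fewer than $\eps T^2$ blue edges between any two red copies, and fewer than $\eps T^2$ red edges between any two blue copies. Thus $C$ and $D$ are simple. In the same way, Proposition~\ref{prop:forbidden}\ref{item:F2} shows that there are fewer than $\eps T^2$ red edges between a copy in $C_4$ and a copy in $D_3\cup D_4$, and fewer than $\eps T^2$ blue edges between a copy in $D_4$ and a copy in $C_3\cup C_4$. Since $\eps<1/2$, one of $C_4$ and $D_4$ is empty, and by symmetry we may assume that $D_4=\emptyset$. The same estimates show that $C_4\cup D_3$ is simple, with $S_0=C_4$. Therefore
\begin{align*}
|U|-n&\le|C_2|+2|C_3|+3|C_4|+|D_2|+2|D_3|+O_\eps(1)\\
&\le2|C|+|D|+|C_4\cup D_3|+O_\eps(1)\le4m_0+O_\eps(1).
\end{align*}
Together with~\eqref{eq:P}, this shows that $\chi^*$ has at most
\[n+\Big(2+\frac{4}{1-h(\eps)}+o(1)\Big)\omega(\chi)\]
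vertices. The theorem follows because $h(\eps)\to0$ as $\eps\to0$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\noindent{\bf Beyond cloning.}\\
Theorem~\ref{thm:sharp} limits a method and says nothing about the true size of the gaps. It shows that a better constant in Theorem~\ref{thm:main}, and in particular a solution of Problem~\ref{prob:Erdos}, needs either a different way of bounding the new cliques or a property of extremal colourings that random colourings lack. A random colouring can be enlarged by many more vertices simply by colouring the new edges at random. We do not know whether every colouring can be enlarged substantially in some way.

\begin{question}
Is it true that for every $C$ and all large $k$, every colouring $\chi$ with $\omega(\chi)\le k$ can be extended by $Ck$ vertices to a colouring $\chi^*$ with $\omega(\chi^*)\le k+1$?
\end{question}

\medskip
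\noindent{\bf Raising one parameter.}\\
By Theorem~\ref{thm:main}, at least one of $R(k+1,k)-R(k,k)$ and $R(k+1,k+1)-R(k+1,k)$ is at least $3k-8$. However, each half of our construction may raise both clique numbers, so we do not improve~\eqref{eq:BEFS} itself.

\begin{question}
Is there a constant $c>2$ such that $R(k+1,k)-R(k,k)\ge ck$ for all large $k$?
\end{question}

\end{document}
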